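# One-dimensional multi-particle DLA near its critical density: asymptotic speed and scaling window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional multi-particle diffusion limited aggregation with initial density $\lambda$. The aggregate is known to grow like $t^{1/2}$, $t^{2/3}$ or $t$ when $\lambda<1$, $\lambda=1$ or $\lambda>1$, respectively. We prove that its speed is asymptotic to $(\lambda-1)/3$ as $\lambda\downarrow1$. We also identify the scaling limit throughout the critical window, in terms of a three-dimensional Bessel process with constant drift. For $\lambda<1$ we show that the size divided by $\sqrt t$ converges to an explicit constant. The proofs use exact identities and Lyapunov functions for the conditional law of a reflected random walk.

**Keywords:** multi-particle DLA; processes with unbounded memory; critical window; Bessel process. **MSC:** 60K35 (primary), 60F17 (secondary).

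## 1. Introduction

We consider the following growth process on $\mathbb Z$. At time $0$, the positive sites carry independent Poisson numbers of particles with mean $\lambda$. The particles perform independent simple symmetric random walks with jump rate $1$. An aggregate occupies $(-\infty,X_t]$, with $X_0=0$. When a particle at $X_t+1$ tries to jump onto the aggregate, the aggregate advances by one site, and all particles at that site are removed. This is *multi-particle diffusion limited aggregation* (MDLA). The process $X$ has unbounded memory, because its jump rate depends on its whole past through the particles already removed.

Three regimes are known.

- For $\lambda<1$, Kesten and Sidoravicius (2008) showed that $X_t$ is of order $\sqrt t$.
- For $\lambda>1$, Sly (2021) proved that there is a constant $v(\lambda)>0$ such that
$$X_t/t\to v(\lambda)\quad\text{almost surely.}\tag{1}$$
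- For $\lambda=1$, Elboim, Nam and Sly (2020) proved that $X_t$ is of order $t^{2/3}$ and found its scaling limit.

Three questions arise. (i) How does $v(\lambda)$ vanish as $\lambda\downarrow 1$? (ii) How does the aggregate grow in the window where the three regimes meet? (iii) Does $X_t/\sqrt t$ converge when $\lambda<1$?

The behaviour of the speed near $\lambda=1$ is left open in Sly (2021). A mass balance that treats the speed as constant predicts $(\lambda-1)/2$. The theorem of Elboim, Nam and Sly shows that the speed fluctuates at criticality. Answers to (i) and (ii) can be guessed by adding a drift to their limiting diffusion, but their theorem concerns $\lambda=1$. Moreover, (i) requires estimates that hold for infinite time. As far as we know, none of the three questions has been settled for this model.

We answer all three. The speed is asymptotic to $(\lambda-1)/3$ (Theorem 4.1). In the critical window, the time needed to reach a given size is the integral of a Bessel process with drift (Theorem 4.2). Below criticality, $X_t/\sqrt t$ converges to a constant (Theorem 4.3). The only result on MDLA that we use without proof is (1), and it enters only in Theorem 4.1.

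Our method is to follow the total deficit of particles in front of the aggregate. This quantity and the next moment of the deficit satisfy exact evolution equations. The equations close once we know that the speed is nearly inversely proportional to the deficit. We prove this in Proposition 4.1, uniformly in time.

Section 2 encodes the past of $X$ in a Markov process. Section 3 derives the exact equations and explains the constant $1/3$. The results are stated in Section 4 and proved in Sections 5 to 8. Section 9 discusses related work.

## 2. Basic definitions

We write $\varepsilon=\lambda-1$ and $\varepsilon_+=\max(\varepsilon,0)$. The natural filtration of $X$ is $(\mathcal F_t)$, and $T_k$ is the time of its $k$-th jump.

### 2.1. The profile

Let $W$ be a rate one simple symmetric random walk independent of $X$, and put
$$M_t=\max_{0\le s\le t}\{(W_t-W_s)-(X_t-X_s)\}.$$

**Definition 2.1.** The *profile* at time $t$ is the probability vector $p(t)$ with entries $p_k(t)=\mathbb P(M_t=k\mid X)$, $k\ge0$. To a profile $p$ we associate
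$$w_k=\sum_{j\ge k}p_j,\qquad r=p_0,\qquad S=\frac{\lambda r}{2},$$
$$m=\sum_{k\ge0}w_k,\qquad G=\sum_{k\ge1}k\,w_k,\qquad Q=\sum_{k\ge0}p_k^2 .$$

Thus $m(t)=1+\mathbb E(M_t\mid X)$. Initially $r=m=Q=1$ and $G=0$.

The next lemma is the standard description of MDLA, used in Sly (2021) and in Elboim, Nam and Sly (2020).

**Lemma 2.1.** *The counting process $X$ has $(\mathcal F_t)$-intensity $S(t)$.*

*Proof.* Continue each particle as a free walk after its removal. The trajectories form a Poisson process. Those that have met the aggregate by time $t$ determine $X$ on $[0,t]$. Given $\mathcal F_t$, the others form a Poisson process with the original intensity, restricted to paths that stay strictly to the right of $X$ on $[0,t]$. By time reversal, the mean number of them at $X_t+k$ is $\lambda\,\mathbb P(M_t<k\mid X)$. Take $k=1$. Each particle there jumps left at rate $1/2$. ∎

### 2.2. Evolution of the profile

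The process $M$ follows the steps of $W$ and steps down at each jump of $X$, except that steps from $0$ to $-1$ are suppressed. Hence $p(t)$ is a Markov process. Between jumps of $X$,
$$\dot p_k=\tfrac12(p_{k-1}+p_{k+1}-2p_k)\quad\text{with }p_{-1}:=p_0,\qquad\text{so}\qquad \dot w_k=\tfrac12(p_{k-1}-p_k)\quad(k\ge1).$$
At rate $S$, the profile is replaced by $(p_0+p_1,p_2,p_3,\dots)$. Equivalently, $w_k$ is replaced by $w_{k+1}$ for every $k\ge1$.

For a functional $f$, let $\dot f$ be its derivative between jumps and $\Delta f$ its increment at a jump. The generator and its product rule are
$$\mathcal Lf=\dot f+S\,\Delta f,\qquad \mathcal L(fg)=f\,\mathcal Lg+g\,\mathcal Lf+S\,\Delta f\,\Delta g .$$

Put $W^*(s,t)=\max_{s\le u\le t}(W_t-W_u)$. Doob's inequality gives $\mathbb E\,W^*(s,t)^2\le4(t-s)$. By the definition of $M$,
$$M_t\le M_s+W^*(s,t),\qquad\text{hence}\qquad m(t)\le m(s)+2\sqrt{t-s}\quad(s\le t).\tag{2}$$
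In particular, all moments of the profile are bounded by constants on bounded time intervals. This justifies the termwise differentiations below. Since $S\le\lambda/2$, it also shows that $f(p(t))-\int_0^t\mathcal Lf$ is a martingale for every functional we use.

Both parts of the dynamics preserve $p_0\ge p_1\ge\cdots$. Indeed, between jumps the differences $p_k-p_{k+1}$ solve the heat equation with zero boundary value. Also, $M+1<2m$ with conditional probability at least $1/2$. By monotonicity and Cauchy–Schwarz,
$$\frac1{8m}\le Q\le r\le1 .\tag{3}$$

## 3. Discussion of the mass balance

### 3.1. Three exact identities

Summation by parts gives
$$\dot m=\frac r2,\qquad \Delta m=-(1-r),\qquad \dot G=\frac12,\qquad \Delta G=-(m-1).\tag{4}$$
Consequently
$$\mathcal Lm=\tfrac12(\lambda r^2-\varepsilon r),\tag{5}$$
$$\mathcal Lm^2=\lambda mr^2-\varepsilon mr+S(1-r)^2,\tag{6}$$
$$\mathcal LG=\tfrac12-S(m-1).\tag{7}$$
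The term $\lambda r^2/2$ in (5) accounts for particles that are removed without having caused a jump.

### 3.2. Where the constant comes from

This subsection is heuristic and is not used in the proofs. At a small constant speed the profile is nearly geometric, so $r\approx1/m$. Setting (5) equal to zero gives $r\approx\varepsilon$, and hence the speed $\varepsilon/2$.

However, $m$ fluctuates. By (4), each new site changes $m$ by an amount with mean about $1/m-\varepsilon$ and variance about $1$. The corresponding diffusion has stationary density proportional to $m^2e^{-2\varepsilon m}$, whose mean is $3/(2\varepsilon)$. By (7), each site takes time about $2m$. The speed should therefore be $\varepsilon/3$.

## 4. Statement of the results

**Theorem 4.1 (Speed near the critical density).** *As $\lambda\downarrow1$,*
$$v(\lambda)=\frac{\lambda-1}{3}\left(1+O\Big(\big(\log\tfrac1{\lambda-1}\big)^{-1/4}\Big)\right).$$

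For $a\in\mathbb R$, let $R$ be the three-dimensional Bessel process with drift $-a$:
$$R_x=B_x-ax+\int_0^x\frac{dy}{R_y},\qquad R_x>0\ \text{ for }x>0,$$
where $B$ is a standard Brownian motion. It is obtained from the case $a=0$ by Girsanov's theorem. Put $\Theta(x)=2\int_0^xR_y\,dy$. This is an increasing homeomorphism of $[0,\infty)$.

**Theorem 4.2 (Critical window).** *Let $\lambda=\lambda_n$ satisfy $\sqrt n\,(\lambda_n-1)\to a\in\mathbb R$. Then, in law and uniformly on compact sets,*
$$\big(n^{-3/2}T_{\lfloor nx\rfloor}\big)_{x\ge0}\Rightarrow\Theta,\qquad\text{and hence}\qquad \big(n^{-1}X_{n^{3/2}s}\big)_{s\ge0}\Rightarrow\Theta^{-1}.$$

**Observation 4.1.** The case $\lambda_n\equiv1$ is the theorem of Elboim, Nam and Sly (2020). Indeed, the limiting speed at time $s$ is $1/(2R_{\Theta^{-1}(s)})$. By Itô's formula it equals $(3\mathcal V_s)^{-2/3}$, where $\mathcal V$ is a Bessel process of dimension $8/3$.

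**Theorem 4.3 (Subcritical limit).** *For $\lambda\in(0,1)$, let $\alpha>0$ be the unique solution of*
$$\int_0^\infty e^{-y-y^2/(2\alpha^2)}\,dy=\lambda .$$
*Then $\mathbb E\sup_{s\le t}|X_s-\alpha\sqrt s|=o(\sqrt t)$.*

The first two theorems follow from one estimate. For a functional $f$ and a time $t>0$, write
$$\langle f\rangle=\frac1t\,\mathbb E\int_0^tf(p(s))\,ds .$$

**Proposition 4.1 (Local equilibrium).** *There are absolute constants $h_0>0$ and $C$ with the following property. Suppose $h:=|\lambda-1|+t^{-1/3}\le h_0$, and put $\Lambda=\log(1/h)$. Then*
$$\langle r\,|mr-1|\rangle\le Ch\Lambda^{-1/4},\qquad \langle r^2\rangle\le Ch^2,\qquad \mathbb E\,G(t)\le Ch\Lambda\, t .$$

## 5. Proof of Proposition 4.1

We bound several averages in terms of the unknown quantity
$$b=h+\langle mr^2\rangle ,$$
and show only at the end that $b$ is of order $h$. Subsection 5.1 collects the direct consequences of (5)–(7). Subsection 5.2 shows that the profile is close to geometric, and Subsection 5.3 controls its value at $0$. These estimates leave out the times at which $r$ is of order one, which are treated in Subsection 5.4. Subsection 5.5 concludes.

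Throughout this section $h$ is small, so that $1/2\le\lambda\le2$. The symbol $\lesssim$ hides an absolute constant. Note that $1/t\le h^3$ and $h\le b$.

### 5.1. First bounds

By (7) and $G\ge0$, we have $\lambda\langle(m-1)r\rangle\le1$. By (3), $r\le8mr^2$. Together with (6), this gives
$$\langle mr\rangle\le3,\qquad \langle r\rangle\le8b,\qquad \mathbb E\,m(t)^2\lesssim bt .\tag{8}$$
It follows that $\mathbb E\,m(t)/t\lesssim\sqrt{bh^3}\le hb$. By (5),
$$\langle r^2\rangle\lesssim hb .\tag{9}$$

### 5.2. Distance from a geometric profile

Let $f\in C^1[0,1]$ satisfy $f(0)=0$, and put $K_f=\sum_{k\ge1}f(w_k)$. Summation by parts gives
$$\dot K_f=\frac12\sum_{k\ge0}p_k\big(f'(w_{k+1})-f'(w_k)\big)+\frac r2f'(1),\qquad \Delta K_f=-f(1-r).\tag{10}$$

Define
$$\ell(y)=\log\frac1{y\vee h},\qquad \kappa(y)=\int_0^y(\ell(z)-1+h)\,dz .$$
The function $\kappa$ is concave, with $\kappa(0)=\kappa(1)=0$ and $\kappa'(1)=h-1$. It equals $y(\Lambda-1+h)$ for $y\le h$, and $y\log(1/y)-h(1-y)$ for $y\ge h$. Therefore
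$$0\le\kappa(y)\le\min\{y\,\ell(y),\,1-y\}.$$
Put $K=K_\kappa$ and
$$I=\sum_{k\ge0}p_k\int_{w_{k+1}}^{w_k}\frac{dz}{z\vee h}\ \ge\ \sum_{k\ge0}\frac{p_k^2}{w_k\vee h}\ \ge\ Q .$$
By (10),
$$\mathcal LK\ge\tfrac12(I-r-\lambda r^2),\qquad \Delta K\le0 .\tag{11}$$

We measure the distance from a geometric profile by
$$D=mI-1+2h,\qquad g_k=mp_k-w_k\quad(k\ge0).$$

**Lemma 5.1.** *Every profile satisfies $D\ge0$ and*

- (a) $mQ\le1+D$;
- (b) $\sum_kg_k^2\lesssim m(D+h)$;
- (c) $K\le m\min\{\Lambda,\,1+2\Lambda\sqrt D\}$;
- (d) $mK\le G+m$.

*Proof.* Let $\mathcal N=\{k\ge0:w_k>h\}$, so that $\sum_{\mathcal N}p_k\ge1-h$. Expanding the square gives
$$\frac1m\sum_{k\in\mathcal N}\frac{g_k^2}{w_k}+\frac1m\sum_{k\notin\mathcal N}w_k=m\sum_{k\in\mathcal N}\frac{p_k^2}{w_k}-2\sum_{k\in\mathcal N}p_k+1\le D .\tag{12}$$
Hence $D\ge0$. Item (a) follows from $Q\le I$.

For (b), inequality (12) gives $\sum_{\mathcal N}g_k^2\le mD$. The remaining terms satisfy
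$$\sum_{k\notin\mathcal N}g_k^2\le\sum_{k\notin\mathcal N}(m^2p_k^2+w_k^2)\le hm^2I+hm\le hm(2+D).$$

For (c), the bound $K\le\Lambda m$ is immediate. By (12) and Cauchy–Schwarz, both $\sum_{\mathcal N}|g_k|$ and $\sum_{k\notin\mathcal N}w_k$ are at most $m\sqrt D$. Since $\ell$ is nonincreasing, $\sum_kp_k\ell(w_k)\le\int_0^1\ell\le1$. Writing $w_k=mp_k-g_k$ on $\mathcal N$, we get
$$K\le\sum_kw_k\ell(w_k)\le m+2\Lambda m\sqrt D .$$

For (d), the inequality $\log z\le z-1$ gives $y\log(1/y)\le ky/m-y+e^{-k/m}$. Take $y=w_k$ and sum over $k\ge1$. This yields $K\le G/m-(m-1)+m$. ∎

**Lemma 5.2.** *We have $\langle D\rangle\lesssim b$ and $\mathbb E\,G(t)\lesssim\Lambda bt$.*

*Proof.* Let $U=\sum_{k\ge1}w_k(1-w_k)$. By (10), $\dot U=Q-r/2$ and $\Delta U=-r(1-r)$. Put $V=m-\varepsilon_+U$. By (4) and (5),
$$(1-h)m\le V\le m,\qquad \Delta V\le0,$$
$$\mathcal LV=\frac{\lambda r^2}2+\frac{(\varepsilon_+-\varepsilon)r}2-\varepsilon_+Q+\varepsilon_+Sr(1-r)\ge-hQ .$$
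Since $\Delta V\Delta K\ge0$, the product rule and (11) give
$$\mathcal L(VK)\ge\tfrac12\big((1-h)mI-mr-\lambda mr^2\big)-hKQ .$$
Subtract this from (7), and use $1-(1-h)mI\le3h-(1-h)D$. We obtain
$$\mathcal L(G-VK)\le-\frac{1-h}2D+\frac{3h}2+\frac h2mr+r+mr^2+hKQ .$$
By Lemma 5.1(a) and (c), for small $h$,
$$hKQ\le h\big(1+2\Lambda\sqrt D+\Lambda D\big)\le2h+\frac D4 .$$
The functional $G-VK$ vanishes at time $0$. Integrating and using (8),
$$\frac18\langle D\rangle+\frac1t\,\mathbb E\,(G-VK)(t)\lesssim b .$$
Lemma 5.1(d) gives $G-VK\ge-m$, and $\mathbb E\,m(t)/t\lesssim b$. This proves the first claim. The second follows from $VK\le\Lambda m^2$ and (8). ∎

### 5.3. The value of the profile at the origin

Every square-summable sequence $f$ satisfies the elementary Agmon inequality
$$f_0^2=\sum_{k\ge0}(f_k-f_{k+1})(f_k+f_{k+1})\le2\Big(\sum_kf_k^2\Big)^{1/2}\Big(\sum_k(f_k-f_{k+1})^2\Big)^{1/2}.\tag{13}$$
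Put $H=\sum_{k\ge0}(p_k-p_{k+1})^2$. Applying (13) to $p$ gives
$$r^4\le4QH .\tag{14}$$

**Lemma 5.3.** *We have $\langle mH/Q\rangle\lesssim b$.*

*Proof.* Let $Y=\log(1/Q)$. By (3), $0\le Y\le\log(8m)\le3m$. We have $\dot Q=-H$ and $0\le\Delta Q=2p_0p_1\le2r^2$. Hence
$$\Delta Y\le0,\qquad \mathcal LY\ge\frac HQ-\frac{2r^3}Q .$$
If $r\le16Q$, then $r^3/Q\le16r^2$. Otherwise (14) gives $r^3/Q\le4H/r\le H/(4Q)$. In both cases $\mathcal LY\ge H/(2Q)-32r^2$.

Since $\Delta m\,\Delta Y\ge0$ and $\mathcal Lm\ge-hr/2$, the product rule gives
$$\mathcal L(mY)\ge\frac{mH}{2Q}-32mr^2-\frac32hmr .$$
Integrate, and use $mY\le3m^2$ together with (8). ∎

### 5.4. Times at which the aggregate is fast

Two facts limit the contribution of fast times. Few particles can be lost during a time interval of given length. Also, after a fast time, $Q$ stays large at every later scale. The next lemma states these facts for arbitrary $\lambda>0$.

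**Lemma 5.4.** *Let $\tau$ be a stopping time, $L\ge1$ and $\eta\in(0,1]$. On $\{\tau<\infty\}$:*

- (a) $\mathbb E\big[\int_\tau^{\tau+L}r^2\,ds\mid\mathcal F_\tau\big]\le(4\sqrt L+\varepsilon_+L)/\lambda$;
- (b) *if $r(\tau)\ge\eta$, then $Q\ge\eta^2/(20\sqrt L)$ throughout $[\tau,\tau+L]$.*

*Proof.* Item (a) follows from (5) and (2). For (b), let $0\le s\le L$ and condition on $X$. The events $\{M_\tau=0\}$ and $\{W^*(\tau,\tau+s)\le4\sqrt L\}$ are independent, with probabilities at least $\eta$ and $1/2$. By (2), the profile at time $\tau+s$ gives mass at least $\eta/2$ to a set of at most $5\sqrt L$ points. Apply Cauchy–Schwarz. ∎

**Lemma 5.5.** *For $1/\Lambda\le\eta\le1$, we have $\langle mr^2\,\mathbf 1\{r\ge\eta\}\rangle\lesssim b/(\eta^2\Lambda)$.*

*Proof.* By (9), the profiles with $m<h^{-1/2}$ contribute at most a constant times $h^{1/2}b$. It remains to treat
$$\mathcal E=\{r\ge\eta,\ m\ge h^{-1/2}\}.$$

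Fix $L=4^j$ with $1\le L\le h^{-1/4}$. Let $\tau_1$ be the first time at which the profile is in $\mathcal E$, and let $\tau_{i+1}$ be the first such time in $[\tau_i+L,\infty)$. The intervals $[\tau_i,\tau_i+L)$ are disjoint and cover all the times spent in $\mathcal E$. By right continuity, $p(\tau_i)\in\mathcal E$ when $\tau_i<\infty$.

Let $\tau$ be one of these times. By (2), $m\le2m(\tau)$ on $[\tau,\tau+L]$. Lemma 5.4(a) then gives
$$\mathbb E\Big[\int_\tau^{\tau+L}mr^2\,ds\Bigm|\mathcal F_\tau\Big]\lesssim m(\tau)\sqrt L .\tag{15}$$

On the other hand, $m$ decreases only at jumps, and by at most $1$ each time. Since $S\le1$, with conditional probability at least $1/2$ there are at most $2L\le m(\tau)/2$ jumps in the interval. On that event $m\ge m(\tau)/2$ throughout the interval. Lemma 5.4(b) then gives $mQ\ge\eta^2h^{-3/8}/40\ge2$. Hence
$$\mathbb E\Big[\int_\tau^{\tau+L}m\,\mathbf 1\Big\{mQ\ge2,\ Q\ge\frac{\eta^2}{20\sqrt L}\Big\}ds\Bigm|\mathcal F_\tau\Big]\ge\frac{m(\tau)L}4 .\tag{16}$$

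Compare (15) with (16) and sum over all $\tau_i\le t-L$. The times in $\mathcal E$ that remain uncovered lie in $[t-L,t]$. They contribute at most $L(1+2\sqrt t)/t\lesssim h^{5/4}$ to the average. Thus
$$\langle mr^2\mathbf 1_{\mathcal E}\rangle\lesssim\big\langle m\,\mathbf 1\{mQ\ge2\}\;2^{-j}\,\mathbf 1\{2^{-j}\le20Q/\eta^2\}\big\rangle+h^{5/4}.$$

The left side does not depend on $j$, and the number of admissible values of $j$ is of order $\Lambda$. Sum over them, using $\sum_j2^{-j}\mathbf 1\{2^{-j}\le x\}\le2x$:
$$\Lambda\,\langle mr^2\mathbf 1_{\mathcal E}\rangle\lesssim\eta^{-2}\langle mQ\,\mathbf 1\{mQ\ge2\}\rangle+\Lambda h^{5/4}.$$
By Lemma 5.1(a), $mQ\le2D$ whenever $mQ\ge2$. Lemma 5.2 finishes the proof. ∎

### 5.5. Proof of the proposition

Let $1\le A\le\Lambda^{1/8}$ and $\eta=A^{-3}$. If $mr>2A$, one of the following three cases occurs.

1. $r>AQ$. Then (14) gives $mr^2\le4A^{-2}\,mH/Q$.
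2. $r\le AQ$ and $r<\eta$. Then $mQ>2$, so $mr^2\le\eta A\,mQ\le2A^{-2}D$.
3. $r\ge\eta$.

Lemmas 5.3, 5.2 and 5.5 handle these cases in turn, and give
$$\langle mr^2\,\mathbf 1\{mr>2A\}\rangle\lesssim b\,(A^{-2}+A^6\Lambda^{-1})\lesssim bA^{-2}.\tag{17}$$

First take for $A$ an absolute constant so large that the left side of (17) is at most $b/2$. This is allowed once $h_0$ is small. Then $b\le h+2A\langle r\rangle+b/2$. By (9), $\langle r\rangle\lesssim\sqrt{hb}$. Since $b$ is finite, it follows that
$$b\lesssim h .$$
With (9) and Lemma 5.2, this proves the last two bounds of the proposition.

Now take $A=\Lambda^{1/8}$. By (17), the set $\{mr>2A\}$ contributes $O(hA^{-2})$ to $\langle r|mr-1|\rangle$. On $\{mr\le2A,\ m>A^4/h\}$ we have $r\le2hA^{-3}$, so $r|mr-1|\le4hA^{-2}$.

It remains to consider $\mathcal C=\{mr\le2A,\ m\le A^4/h\}$. Note that
$$g_0=mr-1,\qquad g_k-g_{k+1}=m(p_k-p_{k+1})-p_k .$$
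By (13) and Lemma 5.1(b),
$$g_0^2\lesssim(D+h)^{1/2}(m^3H+mQ)^{1/2}.$$
On $\mathcal C$ we have $mQ\le2A$, and so $m^3H\le2A^5h^{-1}\,mH/Q$. Cauchy–Schwarz and Lemmas 5.2 and 5.3 give $\langle g_0^2\mathbf 1_{\mathcal C}\rangle\lesssim h^{1/2}A^{5/2}$. Finally,
$$\langle r|g_0|\mathbf 1_{\mathcal C}\rangle\le\langle r^2\rangle^{1/2}\langle g_0^2\mathbf 1_{\mathcal C}\rangle^{1/2}\lesssim h^{5/4}A^{5/4}\lesssim hA^{-2}.$$
Since $A^{-2}=\Lambda^{-1/4}$, the proposition is proved. ∎

## 6. Proof of Theorem 4.1

Fix a small $\varepsilon>0$ and let $t$ be large. Proposition 4.1 and (7) give
$$\lambda\langle mr^2\rangle=2\langle S\rangle+O(h\Lambda^{-1/4}),\qquad \langle S(1-r)^2\rangle=\langle S\rangle+O(h^2),$$
$$\lambda\langle mr\rangle=1+\lambda\langle r\rangle-\frac2t\,\mathbb E\,G(t)=1+O(h\Lambda).$$
Since $\langle S\rangle=\mathbb EX_t/t$, identity (6) becomes
$$\frac{\mathbb E\,m(t)^2}{t}=3\,\frac{\mathbb EX_t}{t}-\varepsilon+O(h\Lambda^{-1/4}).\tag{18}$$

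Let $t\to\infty$, so that $h\to\varepsilon$. The variable $X_t$ is stochastically dominated by a Poisson variable of mean $\lambda t/2$. Hence (1) implies $\mathbb EX_t/t\to v=v(\lambda)$.

It remains to show that the left side of (18) tends to $0$. Fix $\gamma\in(0,1)$. By (1), almost surely $X_t-X_{(1-\gamma)t}\ge v\gamma t/2$ for all large $t$. In that case
$$M_t\le W^*((1-\gamma)t,t)+\big(W^*(0,t)-v\gamma t/2\big)_+ .$$
Using $(x-c)_+\le x^2/(4c)$, we get $m(t)\le1+2\sqrt{\gamma t}+2/(v\gamma)$. As $\gamma$ is arbitrary, $m(t)^2/t\to0$ almost surely. This ratio is at most $9$ for $t\ge1$, by (2), so it also tends to $0$ in mean.

Thus $3v=\varepsilon+O\big(\varepsilon(\log\frac1\varepsilon)^{-1/4}\big)$. ∎

## 7. Proof of Theorem 4.2

### 7.1. A coupling

By (2) and (3), $\int_0^\infty S=\infty$. We can therefore construct $X$ from independent exponential variables $E_k$ of mean one, through $\int_{T_{k-1}}^{T_k}S=E_k$. By Donsker's theorem we can couple these variables with $(B,R)$, for each $n$, so that $n^{-1/2}\sum_{i\le nx}(E_i-1)-B_x\to0$ in probability, uniformly on compact sets.

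Write $\hat m_k=m(T_k-)$ and $\hat r_k=r(T_k-)$. By (4),
$$\hat m_k=2-\hat r_k+\sum_{i\le k}\Big(\frac{E_i}\lambda-1\Big)+\sum_{i\le k}\hat r_i .\tag{19}$$
Fix $x_0,\sigma>0$ and put $t=\sigma n^{3/2}$. The corresponding $h$ is of order $n^{-1/2}$. With $\rho_k=|\hat m_k\hat r_k-1|$, Proposition 4.1 gives
$$\mathbb E\sum_{k\le X_t}\rho_k=t\,\langle S|mr-1|\rangle=o(n).\tag{20}$$

### 7.2. Convergence of the deficit

Put $J_k=[(k-1)/n,k/n]$ and
$$\psi_k=\frac{\hat m_k}{\sqrt n},\qquad u_k=\frac1{\sqrt n}\sum_{i\le k}\hat r_i-\int_0^{k/n}\frac{dy}{R_y}.$$
By (19), the equation for $R$ and the continuity of $R$,
$$e_n:=\max_{k\le x_0n}\ \sup_{y\in J_k}|\psi_k-R_y-u_k|\to0\quad\text{in probability.}$$
Moreover $u_0=0$ and
$$u_k-u_{k-1}=\frac{\hat m_k\hat r_k}{n\psi_k}-\int_{J_k}\frac{dy}{R_y}.$$

Fix $\gamma>0$ and $k\le x_0n$.

- If $u_k>\gamma+e_n$, then $\psi_k\ge R_y+\gamma$ on $J_k$. Hence $u_k-u_{k-1}\le\rho_k/(\gamma n)$.
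- If $u_k<-\gamma-e_n$, then $\mu:=\min_{J_k}R\ge\psi_k+\gamma$. Hence $u_k-u_{k-1}\ge(\hat m_k\hat r_k-1)/(n\mu)\ge-\rho_k/(\gamma n)$.

Summing from the last index at which $u$ was on the other side of the relevant threshold, we obtain
$$\max_{k\le x_0n\wedge X_t}|u_k|\le\gamma+e_n+\frac1{\gamma n}\sum_{k\le X_t}\rho_k .$$
Since $\gamma$ is arbitrary, (20) gives
$$\max_{k\le x_0n\wedge X_t}|\psi_k-R_{k/n}|\to0\quad\text{in probability.}\tag{21}$$

### 7.3. Recovering time

By (4), for every $s$,
$$s=2G(s)+2\sum_{k\le X_s}(\hat m_k-1).\tag{22}$$
Proposition 4.1 shows that $\mathbb E\,G(\sigma'n^{3/2})=O(n\log n)$ for each fixed $\sigma'>0$. Also $G(s)\le G(s')+(s-s')/2$ for $s'\le s$. A fine grid of times therefore gives $n^{-3/2}\sup_{s\le t}G(s)\to0$ in probability. With (21) and (22),
$$\sup\big\{|n^{-3/2}s-\Theta(X_s/n)|:\ s\le t\wedge T_{\lfloor x_0n\rfloor}\big\}\to0\quad\text{in probability.}$$

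In particular,
$$\limsup_n\mathbb P(T_{\lfloor x_0n\rfloor}>t)\le\mathbb P(\Theta(x_0)\ge\sigma-1).$$
The right side tends to $0$ as $\sigma\to\infty$. Taking $s=T_k$ in the previous convergence proves the first statement of the theorem. The second follows by inversion. ∎

## 8. Proof of Theorem 4.3

Here $\lambda<1$ is fixed, and constants may depend on it.

### 8.1. Few particles are lost

By (5), $\mathcal Lm\ge(1-\lambda)S/\lambda$. With (2), this gives $\mathbb EX_t\le C\sqrt t$.

Fix $\eta\in(0,1)$ and $L=4^j\le t$. Cover the times at which $r\ge\eta$ by disjoint intervals of length $L$ starting at stopping times, as in Lemma 5.5. Lemma 5.4 gives
$$\mathbb E\int_0^tr^2\,\mathbf 1\{r\ge\eta\}\,ds\le C\,2^{-j}\,\mathbb E\int_0^{2t}\mathbf 1\{2^{-j}\le20Q/\eta^2\}\,ds .$$
Sum over $j$ and use $Q\le r$. The left side is then at most $C\eta^{-2}\sqrt t/\log t$. The times with $r<\eta$ contribute at most $C\eta\sqrt t$ to $\mathbb E\int_0^t r^2$. Hence $\Gamma_t:=\sum_{k\le X_t}r(T_k-)$ satisfies
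$$\mathbb E\,\Gamma_t=\frac\lambda2\,\mathbb E\int_0^tr^2\,ds=o(\sqrt t).\tag{23}$$

### 8.2. A contraction

For a path $x$, put $\Psi_t(x)=\mathbb E\max_{s\le t}(W_t-W_s+x_s)$, where the expectation is over $W$ only. This map is $1$-Lipschitz for the supremum norm on $[0,t]$. By definition, $m(t)-1=\Psi_t(X)-X_t$. By (4), also $m(t)-1=\lambda^{-1}\int_0^tS-X_t+\Gamma_t$. Therefore
$$X_t=\lambda\Psi_t(X)+Z_t-\lambda\Gamma_t,\qquad Z_t:=X_t-\int_0^tS .\tag{24}$$
The martingale $Z$ satisfies $\mathbb E\sup_{s\le t}|Z_s|\le2(\mathbb EX_t)^{1/2}=O(t^{1/4})$.

Let $\phi$ and $\bar\Phi$ be the standard normal density and tail. The equation defining $\alpha$ reads $\alpha\bar\Phi(\alpha)=\lambda\phi(\alpha)$. The function $\bar\Phi(y/\sqrt s)/\bar\Phi(\alpha)$ solves the heat equation in $\{y>\alpha\sqrt s\}$. It equals $1$ on the lateral boundary and vanishes at $s=0$, $y>0$. Optional stopping gives
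$$\mathbb P\Big(\sup_{u\le1}(B_1-B_u+\alpha\sqrt u)>y\Big)=\frac{\bar\Phi(y)}{\bar\Phi(\alpha)},\qquad y\ge\alpha .$$
So this supremum has mean $\phi(\alpha)/\bar\Phi(\alpha)=\alpha/\lambda$.

Put $x_s=\alpha\sqrt s$. Donsker's theorem and the second moment bound on $W^*$ give $\lambda\Psi_s(x)=x_s+o(\sqrt s)$. Subtracting this from (24),
$$(1-\lambda)\sup_{s\le t}|X_s-x_s|\le\sup_{s\le t}|Z_s|+\Gamma_t+o(\sqrt t).$$
Take expectations and use (23). ∎

## 9. Final comments and references

MDLA goes back to Rosenstock and Marquardt (1980) and Voss (1984). For dimensions two and higher, see Sidoravicius and Stauffer (2019).

Counting the particles absorbed by the front is a common tool in the one-dimensional works cited here. Chayes and Swindle (1996) obtained the Stefan problem as a hydrodynamic limit for exclusion dynamics with a moving boundary. Dembo and Tsai (2019) studied a variant of MDLA in which the front advances by one site for each absorbed particle. No particles are lost in that variant, and it too has growth exponent $2/3$ at criticality. The constant in Theorem 4.3 is that of the classical self-similar solution of the Stefan problem. The point needed for the present model is (23).

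The functional $K$ is a truncated form of the cumulative residual entropy of Rao, Chen, Vemuri and Wang (2004). In the continuum and without truncation, $G-mK$ is half the squared quadratic Wasserstein distance between the profile and the exponential law with the same mean.

We do not expect the error term in Theorem 4.1 to be sharp. The logarithm comes from the sum over scales in Lemma 5.5, and a polynomial bound there would give a polynomial error.
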